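\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title{A Short Proof of the Stability of Transonic Potential Flows\\
in a Convergent--Divergent Approximate Nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yuan and He that an accelerating
subsonic--supersonic potential flow in a two-dimensional model of the de Laval
nozzle is stable under perturbations of the potential at the entry. We show
that the nonlinear operator is coercive, up to the boundary, with respect to a
weighted $H^3$ inner product. The solution then comes from Brouwer's theorem
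and one passage to the limit, and no linear equation of mixed type has to be
solved. The proof needs entry data in $H^4$ only, in place of $H^5$.
\end{abstract}

\section{Introduction}

A gas can be accelerated smoothly from subsonic to supersonic speed in a
nozzle that first narrows and then widens \cite{CF}. Whether such a flow
survives a perturbation of the data is a question about a quasilinear equation
that changes type on an unknown curve. Its linearization degenerates in the
manner of Keldysh and gains only one derivative, so the ordinary implicit
function theorem does not apply. Kuz'min \cite{K1,K2} developed an energy
method for such problems under the condition of positive acceleration.

Yuan \cite{Yu} modelled the nozzle by a surface with a convergent--divergent
metric, which carries exact one-dimensional transonic flows, and Yuan and He
\cite{YH} proved that these flows are stable. Following Kuz'min, they first
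solve a linear problem. They extend it to a longer nozzle with an elliptic
exit, add a third order singular perturbation, apply Galerkin's method, and
estimate higher derivatives region by region with cut-off functions. An
approximation of the coefficients and a contraction argument then give the
nonlinear result. The later work of Weng and Xin \cite{WX1,WX2} and of Bae,
Duan and Xie \cite{BDX}, on related and more general flow models, also builds
on Kuz'min's linear theory.

Here we prove the theorem of \cite{YH} (Theorem \ref{main} below) from a single
inequality. We give the derivative $\p_s^j\p_y^l$ the weight $\theta^j$, where
$s$ runs along the nozzle, $y$ runs across it, and $\theta$ is small. The
energy identity for each derivative has one boundary term of the wrong sign.
For $j\ge1$, this term is a good boundary term in the identity for
$\p_s^{j-1}\p_y^{l+1}$, which has a larger weight. For $j=0$ it is given by the
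data. The resulting inequality holds for all small smooth functions, whether or
not they solve an equation, and can therefore be used directly in a finite
dimensional approximation of the nonlinear problem. The extension, the singular
perturbation, the cut-off functions, elliptic regularity, the approximation of
coefficients and the iteration all become unnecessary. We use only the Sobolev
and Rellich embeddings, the Riesz representation theorem and Brouwer's fixed
point theorem.

Several ingredients are borrowed. The multiplier $\p_su$ is that of
\cite{K2,YH}, in the tradition of Friedrichs \cite{F}, and the use of the
potential as a coordinate is classical. The passage from a higher order
coercivity inequality to a solution, despite a loss of derivatives, is Kato's
method for locally coercive equations \cite{Ka}, and our choice of test
functions follows Kato and Lai \cite{KL}. Kato applied the method to periodic
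problems; Buffoni and S\'er\'e \cite{BS} adapted it to a boundary value problem
for steady rotational flows. Small weights on normal derivatives are also a
familiar device. What appears to be new is that they make the transonic
operator coercive up to both ends of the nozzle, so that Kato's method applies.

Section 2 states the problem and rewrites it in a convenient coordinate.
Section 3 proves the coercivity inequality for linear operators. Section 4
contains the main theorem and its proof.

\section{Formulation of the problem}

The nozzle is $\mathcal M=[-1,1]\times\mathbf S^1$ with the metric
$(dx^1)^2+n(x^1)^2(dx^2)^2$, where $n$ is smooth and positive, $n''>0$ and
$n'(0)=0$. Its entry is $\Sigma^-=\{x^1=-1\}$ and its exit is
$\Sigma^+=\{x^1=1\}$. The gas has pressure $\kappa\rho^\gamma$ and sound speed
$c=(\kappa\gamma\rho^{\gamma-1})^{1/2}$, with $\kappa>0$ and $\gamma>1$. For a
flow with potential $\varphi$, conservation of mass and Bernoulli's law read
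\begin{gather}
\p_1(n\rho\,\p_1\varphi)+\p_2(n^{-1}\rho\,\p_2\varphi)=0,\label{mass}\\
\frac{q^2}{2}+\frac{\kappa\gamma}{\gamma-1}\rho^{\gamma-1}=c_0,\qquad
q^2=(\p_1\varphi)^2+n^{-2}(\p_2\varphi)^2,\label{bern}
\end{gather}
where $c_0>0$ is a constant. By \eqref{bern}, $\rho$ is a smooth function of
$q^2<2c_0$, and $d\rho/d(q^2)=-\rho/(2c^2)$.

As in \cite{YH}, a \emph{background flow} is a solution
$\varphi_b=\varphi_b(x^1)\in C^5$, with positive density $\rho_b$ and sound
speed $c_b$, which is subsonic for $x^1<0$, supersonic for $x^1>0$, and
satisfies
\[
v:=\p_1\varphi_b>0,\qquad \p_1v>0\qquad\text{on }[-1,1].
\]
Such flows are constructed in \cite{Yu}. We fix one, and look for a solution of
\eqref{mass}, \eqref{bern} with
\begin{equation}\label{bc}
\varphi=\varphi_b+g(x^2)\quad\text{on }\Sigma^-.
\end{equation}
Nothing is prescribed at the exit.

Take $s=\varphi_b(x^1)$ and $y=x^2$ as coordinates. This is a $C^5$ change of
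variables, so it preserves the $H^4$ and $C^2$ norms up to constants. The
nozzle becomes $M=I\times\mathbf S^1$ with $I=[s_-,s_+]$. We keep the names
$\Sigma^\pm$ for its ends, and write $\varphi=s+u$ and $Du=(u_s,u_y)$. The mass
flux $J=n\rho_bv$ is constant by \eqref{mass}. Since $\p_1=v\p_s$, division of
\eqref{mass} by $Jv$ gives
\begin{equation}\label{div}
\p_s\Big(\frac{\rho}{\rho_b}(1+u_s)\Big)
+\p_y\Big(\frac{\rho\rho_b}{J^2}\,u_y\Big)=0,
\qquad q^2=v^2(1+u_s)^2+n^{-2}u_y^2 .
\end{equation}
Let $\tau=v^2/c_b^2$. Then $\rho/\rho_b=1-\tau u_s+O(|Du|^2)$. Hence the two
fluxes in \eqref{div} are $1+Ku_s+Q_1(s,Du)$ and $Au_y+Q_2(s,Du)$, where
\[
K(s)=1-\tau,\qquad A(s)=\rho_b^2/J^2,
\]
and $Q_i(s,\xi)$ vanishes to second order at $\xi=0$. The functions $K$ and $A$
are $C^4$, and so are the $Q_i$ and all their $\xi$-derivatives for small $\xi$.

Because $v$ has positive derivative, \eqref{bern} shows that $\rho_b$ and $c_b$
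have negative derivatives. The entry is subsonic and the exit is supersonic.
Therefore
\begin{equation}\label{signs}
K'<0,\quad A'<0,\quad A>0\quad\text{on }I,\qquad K(s_-)>0>K(s_+).
\end{equation}

Set $Lu=-(Ku_s)_s-Au_{yy}$. Expanding the derivatives of $Q_1$ and $Q_2$, we
can write problem \eqref{mass}--\eqref{bc} as
\begin{equation}\label{F}
F(u):=Lu+\sum_{1\le|\alpha|\le2}\beta_\alpha(s,Du)\,\p^\alpha u=0
\quad\text{in }M,\qquad u=g\quad\text{on }\Sigma^-.
\end{equation}
The second order coefficients are sums of terms $-\p_{\xi_j}Q_i$, and the first
order ones are $-\int_0^1(\p_{\xi_j}\p_sQ_1)(s,t\xi)\,dt$. All we need to know
about them is that, for small $\xi$,
\begin{equation}\label{beta}
\beta_\alpha\text{ and all its $\xi$-derivatives are }C^3,\qquad
\beta_\alpha(s,0)=0 .
\end{equation}

\begin{rem}
The last inequality of Section 2 in \cite{YH}, which corresponds to our $K'<0$,
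asks for $(\gamma-3)\tau+4>0$. When $\gamma<3$, this restricts the Mach number
at the exit. In the coordinate $s$ no such restriction arises: \eqref{signs}
holds for every background flow.
\end{rem}

\section{Coercivity of the linear problem}

We write $(\cdot,\cdot)$ for the inner product of $L^2(M,ds\,dy)$ and
$\norm{\cdot}_k$ for the norm of $H^k(M)$. Constants depend only on the nozzle,
the gas and the background flow. For $\theta>0$, define an inner product on
$H^3(M)$ by
\begin{equation}\label{ip}
\langle f,p\rangle=\sum_{j+l\le3}\theta^j\,
\big(\p_s^j\p_y^lf,\ \p_s^j\p_y^lp\big).
\end{equation}
In this section $B=\sum_{1\le|\alpha|\le2}b_\alpha(s,y)\p^\alpha$ is a linear
operator with small coefficients.

\begin{thm}\label{coer}
There are positive constants $\theta,\nu,\lambda,C_0$ such that, if
$\norm{b_\alpha}_3\le\nu$ for all $\alpha$, then
\begin{equation}\label{high}
\langle(L+B)u,\,u_s\rangle\ge\lambda\norm{u}_4^2-C_0\norm{u}_{H^4(\Sigma^-)}^2
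\qquad\text{for all }u\in C^\infty(M).
\end{equation}
\end{thm}

We obtain this by applying the following first order inequality to the
derivatives of $u$. Put
\[
E(w)=\int_M|Dw|^2\,ds\,dy+\int_{\Sigma^-\cup\Sigma^+}|Dw|^2\,dy .
\]

\begin{lem}\label{basic}
There are positive constants $\nu_1,\lambda_1,C$ with the following property.
If $\norm{b_\alpha}_{C^1}\le\nu_1$ for $|\alpha|=2$ and
$\norm{b_\alpha}_{C^0}\le\nu_1$ for $|\alpha|=1$, then
\begin{equation}\label{low}
\big((L+B)w,\,w_s\big)\ge\lambda_1E(w)-C\int_{\Sigma^-}w_y^2\,dy
\qquad\text{for all }w\in C^2(M).
\end{equation}
\end{lem}

\begin{proof}
We integrate by parts using
\begin{equation}\label{ident}
2w_{ss}w_s=\p_s(w_s^2),\qquad 2w_{sy}w_s=\p_y(w_s^2),\qquad
2w_{yy}w_s=2\p_y(w_sw_y)-\p_s(w_y^2).
\end{equation}
For $L$ this gives
\[
2(Lw,w_s)=\int_M(-K'w_s^2-A'w_y^2)
+\int_{\Sigma^+}(-Kw_s^2+Aw_y^2)+\int_{\Sigma^-}(Kw_s^2-Aw_y^2).
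\]
By \eqref{signs}, each of the six coefficients is positive except the last.
Hence $(Lw,w_s)\ge2\lambda_1E(w)-C\int_{\Sigma^-}w_y^2$ for some $\lambda_1>0$.
For $B$, \eqref{ident} gives $|(Bw,w_s)|\le C\nu_1E(w)$, which is at most
$\lambda_1E(w)$ when $\nu_1$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coer}]
Since $H^3(M)\subset C^1(M)$, Lemma \ref{basic} applies when $\nu$ is small. Set
\[
E_{-1}=\norm{u}_{H^4(\Sigma^-)}^2,\qquad
E_j=\sum_{l=0}^{3-j}E(\p_s^j\p_y^lu)\quad(0\le j\le3).
\]
In Steps 1 and 2 we fix $j,l$ with $j+l\le3$ and put $w=\p_s^j\p_y^lu$.

\smallskip
\emph{Step 1. Commutators.} Leibniz' rule gives
\begin{equation}\label{comm}
\p_s^j\p_y^l(L+B)u=(L+B)w-jK'w_s-R+S,
\end{equation}
where $S=\p_s^j\p_y^l(Bu)-Bw$ and
\[
R=\sum_{0\le i<j}\left[\binom{j+1}{i}K^{(j+1-i)}\,\p_s\big(\p_s^i\p_y^lu\big)
+\binom ji A^{(j-i)}\,\p_y\big(\p_s^i\p_y^{l+1}u\big)\right].
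\]
The term $-jK'w_s$ has the good sign: $(-jK'w_s,w_s)\ge0$. In $R$ we have
$i+l+1\le3$, so
\begin{equation}\label{R}
\norm{R}_0^2\le C\sum_{0\le i<j}E_i .
\end{equation}
Finally, $S$ is a sum of products $\p^\mu b_\alpha\,\p^\sigma\p^\alpha u$ with
$|\mu|\ge1$ and $|\mu|+|\sigma|\le3$. For $|\mu|=1,2,3$ we estimate the two
factors in $L^\infty\times L^2$, $L^4\times L^4$ and $L^2\times L^\infty$
respectively. As $H^1(M)\subset L^4$ and $H^2(M)\subset L^\infty$, we get
\begin{equation}\label{S}
\norm{S}_0\le C\nu\norm{u}_4 .
\end{equation}

\emph{Step 2. The entry term.} The negative term in \eqref{low} satisfies
\begin{equation}\label{entry}
\int_{\Sigma^-}w_y^2\,dy\le E_{j-1}.
\end{equation}
Indeed, if $j=0$, then $w_y=\p_y^{l+1}u$ is a tangential derivative of order at
most four. If $j\ge1$, then $w_y=\p_s(\p_s^{j-1}\p_y^{l+1}u)$, and the integral
is part of $E(\p_s^{j-1}\p_y^{l+1}u)$.

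\smallskip
\emph{Step 3. Choice of the weight.} Multiply \eqref{comm} by $w_s$, integrate,
and sum over $l$. By \eqref{low}, \eqref{R}--\eqref{entry} and Young's
inequality,
\[
\sum_{l=0}^{3-j}\big(\p_s^j\p_y^l(L+B)u,\ \p_s^j\p_y^lu_s\big)
\ge\frac{\lambda_1}{2}E_j-C_1\sum_{i=-1}^{j-1}E_i-C_1\nu\norm{u}_4^2,
\]
with a constant $C_1\ge\lambda_1$ independent of $\nu$. Take
$\theta=\lambda_1/(12C_1)$, multiply by $\theta^j$ and sum over $j$. For
$0\le i\le3$, the coefficient of $E_i$ is at least
$\theta^i(\lambda_1/2-3C_1\theta)=\theta^i\lambda_1/4$. Thus
\[
\langle(L+B)u,u_s\rangle\ge\frac{\lambda_1\theta^3}{4}\sum_{i=0}^3E_i
-4C_1E_{-1}-4C_1\nu\norm{u}_4^2 .
\]
The sum $E_0+\dots+E_3$ controls all derivatives of $u$ of orders one to four,
and integration in $s$ gives $\norm{u}_0^2\le C(E_{-1}+E_0)$. So
$\norm{u}_4^2\le C(E_{-1}+E_0+\dots+E_3)$, and \eqref{high} follows once $\nu$
is small.
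\end{proof}

\section{Solution of the nonlinear problem and main result}

\begin{thm}\label{main}
For every background flow $\varphi_b\in C^5$ there are positive constants $C$,
$\varepsilon_0$ and $\delta_0$ with the following property. If
$g\in H^4(\mathbf S^1)$ and
$\norm{g}_{H^4(\mathbf S^1)}\le\varepsilon\le\varepsilon_0$, then problem
\eqref{mass}--\eqref{bc} has exactly one solution $\varphi$ with
\[
\norm{\varphi-\varphi_b}_{H^4(\mathcal M)}\le C\varepsilon .
\]
It is also the only $C^2$ solution with
$\norm{\varphi-\varphi_b}_{C^2(\mathcal M)}\le\delta_0$.
\end{thm}

The main theorem of \cite{YH} assumes
$\norm{g}_{H^5(\mathbf S^1)}\le\varepsilon$ and is a special case. The solution
is $C^2$-close to $\varphi_b$, so for small $\varepsilon_0$ the perturbed flow
still enters at subsonic speed and leaves at supersonic speed.

\begin{proof}
We solve \eqref{F}, with $\theta$ fixed by Theorem \ref{coer}. We may assume
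$\varepsilon>0$, since $u=0$ is a solution for $g=0$. Recall that $H^4(M)$ is
compactly embedded in $C^2(M)$.

\smallskip
\emph{Step 1. Coercivity of $F$.} Let $u\in C^\infty(M)$ with $\norm{u}_4$
small. By the chain rule and \eqref{beta}, a derivative of order at most three
of $\beta_\alpha(s,Du)$ is a sum of terms of two kinds. The first is
$(\p_s^i\beta_\alpha)(s,Du)=O(|Du|)$. The second is a bounded function times a
product of derivatives of $u$ of orders two to four, at most one of which has
order greater than two. Hence $\norm{\beta_\alpha(s,Du)}_3\le C\norm{u}_4$.
Theorem \ref{coer} with $b_\alpha=\beta_\alpha(s,Du)$ now gives a $\delta>0$
such that
\begin{equation}\label{nl}
\langle F(u),u_s\rangle\ge\lambda\norm{u}_4^2-C_0\norm{u}^2_{H^4(\Sigma^-)}
\qquad\text{if }u\in C^\infty(M),\ \norm{u}_4\le\delta .
\end{equation}

\emph{Step 2. Test functions.} Let $\psi_1,\psi_2,\dots$ enumerate the
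functions $s^i\cos my$ and $s^i\sin my$, for integers $i,m\ge0$. Their span is
dense in $L^2(M)$. We claim that there are $p_k\in C^\infty(M)$ with
\begin{equation}\label{rep}
\langle f,p_k\rangle=(f,\psi_k)\qquad\text{for all }f\in H^3(M).
\end{equation}
Write $\psi_k=s^iY(y)$, where $Y''=-m^2Y$, and try $p_k=X(s)Y(y)$. Put
$h(s)=\int_{\mathbf S^1}fY\,dy$. After integration by parts in $y$, \eqref{rep}
becomes
\[
\sum_{j=0}^3a_j\int_Ih^{(j)}X^{(j)}\,ds=\int_Ih\,s^i\,ds,\qquad
a_j=\theta^j\Big(1+\sum_{1\le l\le3-j}m^{2l}\Big)>0 .
\]
The Riesz theorem provides $X\in H^3(I)$ satisfying this for all $h\in H^3(I)$.
In particular $\sum_j(-1)^ja_jX^{(2j)}=s^i$ in the sense of distributions. This
ordinary differential equation has constant coefficients, so $X$ is an
exponential polynomial. The claim follows.

\smallskip
\emph{Step 3. Approximate solutions.} Let $V_N$ be the span of the functions
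$\int_{s_-}^sp_k(t,y)\,dt$, $k\le N$, with the inner product of $H^4(M)$. Its
elements are smooth and vanish on $\Sigma^-$. Let $g_N$ be the $N$th partial
sum of the Fourier series of $g$, viewed as a function on $M$. With
$\ell=|I|^{1/2}$, we have
\[
\norm{g_N}_{H^4(\Sigma^-)}\le\varepsilon,\qquad\norm{g_N}_4\le\ell\varepsilon .
\]
Put $r=(\ell+\sqrt{C_0/\lambda})\,\varepsilon$, and take $\varepsilon_0$ so
small that $r+\ell\varepsilon\le\delta$. On the ball $\norm{z}_4\le r$ of $V_N$,
define a continuous map $T$ with values in $V_N$ by
\[
(Tz,\zeta)_{H^4}=\langle F(g_N+z),\zeta_s\rangle\qquad
\text{for all }\zeta\in V_N .
\]
If $\norm{z}_4=r$, then $u=g_N+z$ satisfies $u_s=z_s$ and
$\sqrt{C_0/\lambda}\,\varepsilon\le\norm{u}_4\le\delta$. So \eqref{nl} gives
$(Tz,z)_{H^4}\ge0$.

It follows that $T$ has a zero $z_N$ in the ball. Otherwise, by Brouwer's
theorem, the map $z\mapsto-rTz/\norm{Tz}_4$ would have a fixed point, and there
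we would have $\norm{z}_4=r$ and $(Tz,z)_{H^4}<0$. By \eqref{rep}, the function
$u_N=g_N+z_N$ satisfies
\begin{equation}\label{gal}
\norm{u_N}_4\le r+\ell\varepsilon,\qquad u_N=g_N\ \text{ on }\Sigma^-,\qquad
(F(u_N),\psi_k)=0\ \text{ for }k\le N .
\end{equation}

\emph{Step 4. Passage to the limit.} A subsequence of $u_N$ converges to some
$u$, weakly in $H^4(M)$ and strongly in $C^2(M)$. Along it, $F(u_N)\to F(u)$
uniformly. By \eqref{gal}, $F(u)$ is orthogonal to every $\psi_k$, so $F(u)=0$.
Moreover $u=g$ on $\Sigma^-$, and
$\norm{u}_4\le(2\ell+\sqrt{C_0/\lambda})\,\varepsilon$. This proves existence
and the estimate.

\smallskip
\emph{Step 5. Uniqueness.} Let $u$ and $\tilde u$ be $C^2$ solutions of
\eqref{F} whose $C^2$ norms are at most $\delta_1$, and let $w=u-\tilde u$. Then
\[
0=Lw+\sum_\alpha\beta_\alpha(s,Du)\,\p^\alpha w
+\sum_\alpha\big[\beta_\alpha(s,Du)-\beta_\alpha(s,D\tilde u)\big]
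\p^\alpha\tilde u .
\]
By \eqref{beta}, $\norm{\beta_\alpha(s,Du)}_{C^1}\le C\delta_1$, and the last
sum equals $e\cdot Dw$ for a continuous vector field $e$ with $|e|\le C\delta_1$.
If $\delta_1$ is small, then $(L+B)w=0$ for an operator $B$ as in Lemma
\ref{basic}. Since $w=0$ on $\Sigma^-$, \eqref{low} gives $E(w)=0$, and hence
$w=0$.

Finally we return to the coordinates $(x^1,x^2)$. Choose $\delta_0$ so that
$\norm{\varphi-\varphi_b}_{C^2(\mathcal M)}\le\delta_0$ implies
$\norm{u}_{C^2(M)}\le\delta_1$. Then decrease $\varepsilon_0$ so that the $H^4$
ball of radius $C\varepsilon_0$ lies in the $C^2$ ball of radius $\delta_0$.
Both uniqueness statements follow.
\end{proof}

\end{document}
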